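\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\demo{\noindent{\bf Proof .-} }
\def\fin{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\Large\bf \textsc{On terminal quotient singularities in dimension 4}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm

\noindent
{\bf Abstract} We complete the classification of four-dimensional terminal quotient singularities, for arbitrary finite groups. Such a singularity is cyclic, or Gorenstein, or belongs to one new infinite series, of tetrahedral type and index 3. We also classify the Gorenstein terminal quotient singularities of dimension 5. Finally, we extend the four-dimensional classification to groups without pseudo-reflections in every characteristic: exactly three wild groups have to be added, all in characteristic 5.

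\section{Introduction}

Terminal singularities are those which occur on minimal models, and the quotients $\C^d/G$ by finite groups are their most basic examples. In dimension 3 the terminal quotients are described by White's theorem on empty tetrahedra, see \cite{Wh} and \cite{MS}. The classification in dimension 4 was begun in \cite{MS} and by Mori, Morrison and Morrison \cite{MMM}, whose conjectural families for groups of prime order were confirmed by Sankaran \cite{Sa} and Bober \cite{Bo}. Barile, Bernardi, Borisov and Kantor \cite{BBBK} proved that an abelian group with terminal four-dimensional quotient is cyclic. Iglesias-Vali\~no and Santos \cite{IS} then listed all the cyclic ones, correcting the list of families given in \cite{BBBK}. For non-abelian groups, to our knowledge, only the Gorenstein case has been treated, by Anno \cite{A}.

Here we settle the remaining case. It is stated in \cite{SS}, Section 4.3, that all non-Gorenstein terminal quotient singularities of dimension 4 are cyclic. This is true for abelian groups, which are the only ones needed there. We show that in general there is exactly one series of exceptions, given by groups of order $24m$ with $m$ odd (Theorem \ref{four}). Together with \cite{IS} and \cite{A}, this finishes the classification. We then determine the Gorenstein terminal quotients of dimension 5: apart from those which come from dimension 4, there are just four (Theorem \ref{five}). In the last section we pass to positive characteristic, where Yasuda \cite{Y1} found a terminal quotient fourfold that is not Cohen--Macaulay. We prove that, for groups without pseudo-reflections, there are precisely three of these (Theorem \ref{wild}).

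Our proofs need no computer, and they do not depend on the lists in \cite{IS} and \cite{A}. We do not treat terminal singularities that are not quotients, nor wild groups containing pseudo-reflections.

\section{Preliminaries}

We write $[x_1,\dots,x_d]$ for the diagonal matrix with entries $e^{2\pi i x_j}$, and $\{x\}$ for the fractional part of $x$. A matrix $g$ has {\it type} $(x_1,\dots,x_d)$ if it is conjugate to $[x_1,\dots,x_d]$, and then
$$\age(g)=\{x_1\}+\dots+\{x_d\}.$$
A finite group $G\subset\GL_d(\C)$ is called {\it terminal} if $\age(g)>1$ for all $g\ne1$ in $G$. Every quotient singularity is of the form $\C^d/G$ for a group $G$ without pseudo-reflections, which is unique up to conjugacy \cite{P}. By the Reid--Tai criterion (see \cite{R}), the singularity is terminal if and only if $G$ is. Its {\it index} is the order of $\det(G)$, and it is Gorenstein if and only if $G\subset\SL_d(\C)$.

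The sum $\age(g)+\age(g^{-1})$ counts the eigenvalues of $g$ other than 1, and the age is an integer when $\det g=1$. Hence, for an element $g\ne1$ of a terminal group,
\begin{equation}\label{eig}
g\mbox{ has at least 3 eigenvalues}\ne1,\mbox{ and at least 4 if }\det g=1.
\end{equation}

\begin{example}\label{abelian}{\rm (Abelian case) If $G$ is diagonal, then $D=\{x\in\R^d\mid [x]\in G\}$ is a lattice containing $\Z^d$. The group $G$ is terminal if and only if the simplex with vertices $0,e_1,\dots,e_d$ is empty with respect to $D$. For $d=4$ these simplices are classified in \cite{IS}: they form 49 infinite families, together with 2461 sporadic simplices.}
\end{example}

We shall use three known results.
\begin{list}{}{}
\item[(A)] A terminal abelian subgroup of $\GL_4(\C)$ is cyclic (\cite{BBBK}, Theorem 1).
\item[(B)] A generator of a terminal cyclic subgroup of $\SL_4(\C)$ has type $(x,-x,y,-y)$ for some $x,y$ (\cite{MS}).
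\item[(C)] A non-solvable finite group whose abelian subgroups are all cyclic has a subgroup of index at most 2 of the form $\SL_2(\F_q)\times M$, where $q\geq5$ is prime and $|M|$ is odd (Suzuki \cite{Su}).
\end{list}
By (A), the Sylow subgroups of a terminal subgroup of $\GL_4(\C)$ are cyclic or generalized quaternion. This brings us close to the theory of spherical space forms \cite{Wo}, from which we borrow some group-theoretic reductions, although our groups need not act freely. For standard facts on finite groups we refer to \cite{G}. We denote by $G'$ the commutator subgroup of $G$ and by $\mu_n$ the group of $n$th roots of unity, and we put $\omega=e^{2\pi i/3}$.

\section{Index}

This section determines the non-abelian terminal subgroups of $\GL_4(\C)$ that are not contained in $\SL_4(\C)$. The arithmetic input is the following statement on plane lattices. It is a counterpart, for groups of even order, of Lemma 2 in \cite{BBBK}.

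\begin{lemma}\label{plane}
Let $B$ be a finite subgroup of $(\R/\Z)^2$ containing $(\frac12,\frac12)$. If $\{\alpha\}+\{\beta\}>\frac12$ for every non-zero $(\alpha,\beta)\in B$, then $\alpha+\beta=0$ for all $(\alpha,\beta)\in B$.
\end{lemma}
\demo Let $L$ be the lattice of all points $(2x,2y)$ such that the class of $(x,y)$ lies in $B$. It contains $2e_1$, $2e_2$ and $e_1+e_2$. By hypothesis it meets the triangle $\Delta$ with vertices $0,e_1,e_2$ only at 0. So $L$ has index 2 in the lattice $M=L+\Z e_1$, which contains $e_2$. Call the points of $L$ even and the other points of $M$ odd. All non-zero points of $M\cap\Delta$ are odd. In particular $e_1$ is primitive in $M$, since otherwise it would be the sum of two odd points $te_1$ and $(1-t)e_1$. The same holds for $e_2$.

Consider the convex hull of the non-zero points of $M$ in the positive quadrant, and let $u_0=e_1,u_1,\dots,u_s=e_2$ be the successive points of $M$ on its bounded edges. They lie in $\Delta$, so they are odd. Two consecutive ones form a basis of $M$, and
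$$u_{j-1}+u_{j+1}=b_ju_j\qquad(0<j<s)$$
with integers $b_j\geq2$ (see \cite{F}, Section 2.6). The left-hand side is an even point, so $b_j$ is even.

Let $h$ denote the sum of the coordinates. The even point $2u_j$ is not in $\Delta$, whence $h(u_j)>\frac12$. Since $b_jh(u_j)\leq2$, we get $b_j=2$ for all $j$. Thus the numbers $h(u_j)$ form an arithmetic progression which begins and ends with 1, and they all equal 1. Now $L$ consists of the points $au_0+bu_1$ with $a+b$ even. Hence $h(L)\subset2\Z$, which is the claim.
\fin

Next we construct the new groups. Identify $\mathrm{SU}(2)$ with the unit quaternions, and set
$$Q=\{\pm1,\pm{\bf i},\pm{\bf j},\pm{\bf k}\},\qquad S=\tfrac12(-1+{\bf i}+{\bf j}+{\bf k}),\qquad R=\omega^{-1}S.$$
The matrix $S$ normalizes $Q$ and has eigenvalues $\omega,\omega^2$, so $R$ has eigenvalues $1,\omega$. The group $\Gamma=\langle Q,R\rangle$ has order 24, and $\Gamma/\{\pm1\}\simeq A_4$. Every element of $\Gamma\setminus Q$ is conjugate to $\pm R$ or $\pm R^{-1}$. For an odd integer $m\geq1$ we define a subgroup of $\GL_2(\C)\times\GL_2(\C)\subset\GL_4(\C)$ by
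$$T_m=\{(u\gamma,\,u^{-1}\gamma)\mid \gamma\in\Gamma,\ u\in\C^*,\ u^m=\det\gamma\}.$$

\begin{lemma}\label{Tm}
The group $T_m$ is non-abelian and terminal, of order $24m$. The singularity $\C^4/T_m$ has index 3.
\end{lemma}
\demo The number $u$ has odd order, so it is determined by $u^2$. Hence the $24m$ pairs $(u,\gamma)$ give distinct elements $g$. The group contains a copy of $Q$, and $\det g=(\det\gamma)^2$ takes exactly three values.

Let $g\ne1$, and let $\lambda,\lambda'$ be the eigenvalues of $\gamma$. Those of $g$ are
$$u\lambda,\quad u^{-1}\lambda,\quad u\lambda',\quad u^{-1}\lambda'.$$
If $\gamma\in Q$, they form two pairs of mutually inverse numbers. None of them is 1, because $u$ has odd order and $\lambda,\lambda'$ have the same order as $\gamma$, which divides 4. So $\age(g)=2$.

If $\gamma\notin Q$, we may take $\lambda=\pm1$ and $\lambda'=\lambda\omega^{\pm1}$. Since $u^m=\omega^{\pm1}$, we have $u\ne\pm1$, and the first two eigenvalues contribute exactly 1 to the age. The product of the last two is $\omega^{\pm2}\ne1$, so their contribution is positive.
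\fin

We now turn to an arbitrary non-abelian terminal group, beginning with the reducible case.

\begin{lemma}\label{centre}
Let $G\subset\GL_4(\C)$ be non-abelian and terminal. Then $G$ has no invariant line. If $G$ is reducible, write $\C^4=V_1\oplus V_2$ with invariant planes $V_1,V_2$, and write $g=(g_1,g_2)$ for $g\in G$. Then:
\begin{list}{}{}
\item[(a)] $g_1$ is scalar if and only if $g_2$ is scalar, if and only if $g$ is central;
\item[(b)] $G$ contains $-1$ and no other involution;
\item[(c)] the centre of $G$ is $Z=\{(u,u^{-1})\mid u\in\mu_l\}$ for an even integer $l$.
\end{list}
\end{lemma}
\demo By (\ref{eig}), no non-trivial element of $G'$ fixes a non-zero vector. Since $G'$ acts trivially on every invariant line, there is no such line. So in the reducible case both $V_j$ are irreducible planes.

If $g_j$ is scalar, all commutators $[g,h]$ are trivial on $V_j$, hence trivial, and $g$ is central. The converse is Schur's Lemma. This proves (a).

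By (a), $G/Z$ embeds in $\PGL_2(\C)$. It is not cyclic, so it has even order, and $G$ contains an involution. A non-central involution would have type $(0,\frac12,0,\frac12)$ and age 1. A central one equals $-1$, by (\ref{eig}). This proves (b).

The elements of $Z$ have the form $[\alpha,\alpha,\beta,\beta]$, and the pairs $(\alpha,\beta)$ form a group satisfying the hypotheses of Lemma \ref{plane}. This proves (c).
\fin

\begin{lemma}\label{reducible}
A reducible non-abelian terminal group $G\subset\GL_4(\C)$ is either contained in $\SL_4(\C)$ or conjugate to some $T_m$.
\end{lemma}
\demo We keep the notation of Lemma \ref{centre}, and assume that $G\not\subset\SL_4(\C)$. By (c), the determinant is a character of $G/Z$. If $g$ maps to an involution of $G/Z$, then $g_j$ has eigenvalues $\pm\lambda_j$ and $g^2=(\lambda_1^2,\lambda_2^2)\in Z$. Hence $\det g=\lambda_1^2\lambda_2^2=1$. The non-cyclic finite subgroups of $\PGL_2(\C)$ are the dihedral groups, $A_4$, $S_4$ and $A_5$. All except $A_4$ are generated by involutions. Therefore $G/Z\simeq A_4$.

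The group $G'$ acts faithfully on each $V_j$. Commutators are unaffected by scalar factors, so its image there is the commutator subgroup of a binary tetrahedral group, that is, a conjugate of $Q$. As $Q$ has only one irreducible representation of degree 2, we can identify both planes with $\C^2$ in such a way that
$$G'=\{(q,q)\mid q\in Q\}.$$
If 4 divided $l$, then $(iq,-iq)$, with $q\in Q$ of order 4, would be a non-central involution of $G$. So $l=2m$ with $m$ odd, and $|G|=24m$.

For $g\in G$, the components $g_1$ and $g_2$ induce the same automorphism of $Q$, so they are proportional. The normalizer of $Q/\{\pm1\}$ in $\PGL_2(\C)$ is isomorphic to $S_4$, and its only subgroup isomorphic to $A_4$ contains the class of $R$. Thus $G$ is generated by $G'$, $Z$ and an element $g=(aR,bR)$. From $g^3\in Z$ we get $(ab)^3=1$, while $\det g=(ab)^2\omega^2\ne1$. Hence $ab=1$ or $ab=\omega$.

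Suppose that $ab=\omega$. The quaternion $w=({\bf i}-{\bf j})/\sqrt2$ normalizes $Q$ and satisfies $wSw^{-1}=S^{-1}$, so that $wR^{-1}w^{-1}=\omega^2R$. Conjugation by $(w,w)$ preserves $G'$ and $Z$, and takes $g^{-1}$ to $(a^{-1}\omega^2R,\,b^{-1}\omega^2R)$. The product of these two coefficients is 1. We may therefore assume that $ab=1$.

Now $a^3\in\mu_{2m}$. But $a\notin\mu_{2m}$, for otherwise $G$ would contain $(R,R)$, whose age is $\frac23$. After multiplying $g$ by an element of $Z$, we have $a=e^{\pm2\pi i/3m}$. Exchanging the two planes if necessary, we may take the plus sign. Then $G'$, $Z$ and $g$ all lie in $T_m$, and $G=T_m$ because the orders agree.
\fin

The irreducible case rests on one more reduction.

\begin{lemma}\label{blocks}
An irreducible terminal group $G\subset\GL_4(\C)$ has a reducible subgroup of index 2.
\end{lemma}
\demo Suppose first that $G$ has a non-central abelian normal subgroup $A$. By (A) it is cyclic, so $G/C_G(A)$ is abelian. This group permutes the eigenspaces of $A$ transitively. An element that fixes one eigenspace therefore fixes all of them, and so centralizes $A$. Thus the action is regular, and $G/C_G(A)$ has order 2 or 4. The preimage of a subgroup of index 2 is intransitive on the eigenspaces, hence reducible.

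Suppose next that $G$ is solvable and that all its abelian normal subgroups are central. The Fitting subgroup $F$ contains its own centralizer, so it is not central. Its cyclic Sylow subgroups are central in $G$. Hence its Sylow 2-subgroup $P$ is generalized quaternion. Moreover $|P|=8$, since otherwise the unique cyclic subgroup of index 2 of $P$ would be normal and non-central in $G$. It follows that $C_G(P)=C_G(F)=Z(F)=Z(G)$, so $G/Z(G)$ embeds in $\mathrm{Aut}(P)\simeq S_4$. Let $G_0$ be the preimage of $A_4$. Its centre has index at most $12<4^2$, so $G_0$ is reducible. Its index in $G$ is then exactly 2.

Finally, let $G$ be non-solvable, and let $G_0=\SL_2(\F_q)\times M$ be as in (C). It is enough to show that $G_0$ is reducible. If it is not, then $M$, having odd order, acts by scalars, and $\SL_2(\F_q)$ acts irreducibly. The non-trivial irreducible representations of this group have degree at least $(q-1)/2$, so $q$ is 5 or 7. The group $\SL_2(\F_7)$ contains a non-abelian group of order 21. The irreducible degrees of the latter are 1 and 3, so it has an invariant line in $\C^4$, contrary to Lemma \ref{centre}. The only faithful irreducible representation of degree 4 of $\SL_2(\F_5)$ is the symmetric cube of a two-dimensional one. In it an element of order 3 has type $(0,0,\frac13,\frac23)$ and age 1, which is again impossible.
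\fin

Putting these lemmas together, we obtain the classification.

\begin{theorem}\label{four}
A finite group $G\subset\GL_4(\C)$ is terminal if and only if one of the following holds:
\begin{list}{}{}
\item[(i)] $G$ is cyclic and the associated simplex is empty;
\item[(ii)] $G$ acts freely on $\C^4\setminus\{0\}$ with real character, and then $G\subset\SL_4(\C)$;
\item[(iii)] $G$ is conjugate to $T_m$ for an odd integer $m\geq1$.
\end{list}
In particular, a non-cyclic terminal quotient singularity of dimension 4 has index 1 or 3.
\end{theorem}
\demo In case (ii), the eigenvalues of any $g\ne1$ differ from 1 and are stable under inversion. So $g$ has type $(x,-x,y,-y)$, determinant 1 and age 2. With Example \ref{abelian} and Lemma \ref{Tm}, this shows that all the groups listed are terminal.

Conversely, let $G$ be terminal. If it is abelian, (i) holds by (A). If $G\subset\SL_4(\C)$, then (ii) holds by (\ref{eig}) and (B). In view of Lemma \ref{reducible}, it remains to prove that an irreducible $G$ lies in $\SL_4(\C)$.

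Let $G_0$ be the subgroup given by Lemma \ref{blocks}. By Clifford's theorem, $\C^4$ is the sum of two planes that are irreducible under $G_0$ and are exchanged by every $t\in G\setminus G_0$. Thus $G_0$ is non-abelian, and $-1\in G_0$ by Lemma \ref{centre}. In block form,
$$t=\begin{pmatrix}0&U\\U'&0\end{pmatrix},\qquad t^2=(UU',U'U),\qquad \det t=\det(UU').$$
The matrices $UU'$ and $U'U$ are conjugate. Hence, in a suitable basis, all elements of the group $\langle t^2,-1\rangle$ have the form $[\alpha,\beta,\alpha,\beta]$. This group is terminal, so Lemma \ref{plane} gives $\alpha+\beta=0$. In particular $\det t=1$. As the elements of $G\setminus G_0$ generate $G$, we are done.
\fin

\begin{remark}{\rm The groups in (i) are listed in \cite{IS} and those in (ii) in \cite{A}. The smallest group in (iii) is the binary tetrahedral group, generated by the pairs $(q,q)$ with $q\in Q$ and by $(S,\omega S)$. The last element has type $(\frac13,\frac23,\frac23,0)$, so $\C^4/T_1$ is singular along a curve. In general, the eigenvalues computed in Lemma \ref{Tm} show that $\C^4/T_m$ is an isolated singularity exactly when 3 divides $m$.}
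\end{remark}

\section{Fivefolds}

Our aim in this section is to find all terminal subgroups of $\SL_5(\C)$. For $g\in\GL_4(\C)$ of finite order, the age of $g\oplus(\det g)^{-1}$ is the least integer $\geq\age(g)$. So the terminal subgroups of $\SL_5(\C)$ with an invariant line are precisely those obtained in this way from Theorem \ref{four}. In particular, by (A), the abelian ones are cyclic.

Let $s$ be the matrix that permutes the five coordinates cyclically. For integers $N>1$ and $a$ with $1+a+a^2+a^3+a^4\equiv0\pmod N$, set
$$g_{N,a}=\Big[\frac1N,\frac aN,\frac{a^2}N,\frac{a^3}N,\frac{a^4}N\Big],\qquad F(N,a)=\langle g_{N,a},s\rangle.$$
This is a subgroup of $\SL_5(\C)$ of order $5N$. Its non-diagonal elements have characteristic polynomial $X^5-1$ and age 2. Hence it is terminal if and only if $\langle g_{N,a}\rangle$ is.

Suppose that $N$ is a power of a prime other than 5. Then $a$ generates the unique subgroup of order 5 of $(\Z/N\Z)^*$. A change of generator amounts to a permutation of the coordinates that normalizes $\langle s\rangle$. So the conjugacy class of $F(N,a)$ depends only on $N$, and we write $F_N$.

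\begin{lemma}\label{monomial}
A terminal group $G\subset\SL_5(\C)$ without invariant lines is conjugate to some $F(N,a)$ with $N$ prime to 5.
\end{lemma}
\demo If $G$ is not solvable, the unique involution of the subgroup in (C) is central in $G$. By (\ref{eig}) it has type $(0,\frac12,\frac12,\frac12,\frac12)$, and its fixed line is invariant. So $G$ is solvable, and it is not abelian. The last non-trivial term of its derived series is cyclic. Hence $G'$ contains a subgroup $P$ of prime order $p$ that is normal in $G$.

Let $A=C_G(P)$ and $e=|G/A|$. The group $G/A$ permutes the non-trivial characters of $P$ freely. So $e$ divides the dimension of each irreducible summand of $\C^5$ on which $P$ is non-trivial.

If $G$ is reducible, the summands have dimensions 2 and 3. By (\ref{eig}), $P$ is non-trivial on both, so $e=1$ and $P$ acts on both by scalars. Since $P\subset G'$ has determinant 1 on each summand, $p$ divides 2 and 3, which is absurd.

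Thus $G$ is irreducible and $e$ divides 5. The scalar matrix $z=[\frac15,\dots,\frac15]$ has age 1, so $G$ has trivial centre and $e=5$. Then $P$ has five distinct eigenlines, which are preserved by $A$ and permuted cyclically by $G/A$. So $A$ is diagonal, hence cyclic, say of order $N$. An element of $G\setminus A$ has determinant 1, so it becomes $s$ after a reordering and rescaling of the basis.

Let $[b_0/N,\dots,b_4/N]$ generate $A$. As $s$ normalizes $A$, there is a unit $a$ modulo $N$ with $b_{j+1}\equiv ab_j$ for all $j$. Hence $b_0$ is a unit, and we may take $b_0=1$. The congruence for $a$ says that the determinant is 1. If 5 divided $N$, we would have $a\equiv1\pmod5$ and $z\in A$.
\fin

The simplices associated with the groups $\langle g_{N,a}\rangle$ are studied by computer in \cite{DKNS}, under the name of cyclotomic simplices. The next lemma could be extracted from the enumeration in \cite{IS}, but we give a direct proof. For a similar use of units see \cite{LS}.

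\begin{lemma}\label{cyclotomic}
Let $N>1$ be prime to 5. Then $A=\langle g_{N,a}\rangle$ is terminal if and only if $N\in\{11,41,61,101\}$.
\end{lemma}
\demo Assume that $A$ is terminal. We first show that $N<400$. Let $\xi=e^{2\pi i/5}$ and $\pi_0=1-\xi$, and recall that ${\cal O}=\Z[\xi]$ is a principal ideal domain. The map
$$y\mapsto x(y)=\tfrac15\big(\Tr(y\xi^{-j})\big)_{0\leq j\leq4}$$
identifies $\Q(\xi)$ with the rational vectors whose coordinates have sum 0. Its inverse is $x\mapsto\sum x_j\xi^j$. The integer vectors correspond to $\pi_0{\cal O}$, and the cyclic shift corresponds to multiplication by $\xi$. Hence $\Lambda=\{y\mid[x(y)]\in A\}$ is a fractional ideal containing $\pi_0{\cal O}$ with index $N$. So $\Lambda=\pi_0\alpha^{-1}{\cal O}$, where $\alpha\in{\cal O}$ has norm $N$ and is prime to $\pi_0$.

The unit $\varepsilon=\xi+\xi^{-1}$ is congruent to 2 modulo $\pi_0$, and 2 generates $\F_5^*$. So we can arrange that $\alpha\equiv1\pmod{\pi_0}$, and this congruence is preserved under multiplication by $-\varepsilon^2$. Let $y=\alpha^{-1}$, and let $y_1,y_2$ be its images under two non-conjugate complex embeddings. Then $|y_1y_2|=N^{-1/2}$. Multiplication by $-\varepsilon^2$ changes $|y_1/y_2|$ by a factor $\varphi^{\pm4}$, where $\varphi=(1+\sqrt5)/2$. We may thus assume that $\varphi^{-2}\leq|y_1/y_2|\leq\varphi^2$. It follows that
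$$|\Tr(y\xi^{-j})|\leq2(|y_1|+|y_2|)\leq2(\varphi+\varphi^{-1})N^{-1/4}=(400/N)^{1/4}.$$
Now $y-1=(1-\alpha)/\alpha$ lies in $\Lambda$, and $x(y-1)$ is congruent modulo $\Z^5$ to $x(y)+(\frac15,\dots,\frac15)$. If $N\geq400$, this last vector has coordinates in $[0,\frac25]$ with sum 1. It then gives an element of $A$ of age 1. So $N<400$.

Modulo any prime factor of $N$ the number $a$ has order 5, so every such prime is congruent to 1 modulo 5. Hence either $N\in\{11,41,61,101\}$, or $N$ is divisible by one of the fourteen prime powers $n$ below. For each $n$ we give a root $a$, the choice of which is immaterial, and the residues of $b,ba,\dots,ba^4$ modulo $n$ for a suitable $b$.
$$
\begin{array}{rrl@{\qquad}rrl}
n&a&\mbox{Quintuple}&n&a&\mbox{Quintuple}\\
31&2&(1,2,4,8,16)&211&107&(16,24,36,54,81)\\
71&5&(3,15,4,20,29)&241&87&(3,20,53,32,133)\\
121&3&(1,3,9,27,81)&251&20&(7,140,39,27,38)\\
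131&53&(3,28,43,52,5)&271&10&(3,30,29,19,190)\\
151&8&(1,8,64,59,19)&281&86&(4,63,79,50,85)\\
181&42&(19,74,31,35,22)&311&6&(1,6,36,216,52)\\
191&-7&(25,16,79,20,51)&331&-8&(38,27,115,73,78)
\end{array}
$$
Each quintuple has sum $n$, so the subgroup of $A$ of order $n$ contains an element of age 1. This leaves only the four stated values.

For the converse, let $N$ be one of these four primes and $r$ a primitive root modulo $N$. For $b\not\equiv0$, the age of $g_{N,a}^b$ is unchanged when $b$ is multiplied by $a$, and it is replaced by its complement to 5 when $b$ changes sign. So it suffices to check that it equals 2 or 3 for $b=r^j$ with $0\leq j<(N-1)/10$. The values are as follows.
$$
\begin{array}{rrrl}
N&a&r&\mbox{Ages}\\
11&3&2&2\\
41&10&6&2,2,3,3\\
61&9&2&2,2,2,2,2,3\\
101&36&2&3,3,2,3,2,2,2,2,3,2
\end{array}
$$
\fin

Lemmas \ref{monomial} and \ref{cyclotomic}, with the observations that precede them, prove the following.

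\begin{theorem}\label{five}
Up to conjugacy, the terminal subgroups of $\SL_5(\C)$ are the groups $\{g\oplus(\det g)^{-1}\mid g\in G\}$, with $G$ as in Theorem \ref{four}, and the four Frobenius groups $F_{11}$, $F_{41}$, $F_{61}$, $F_{101}$, of orders $55$, $205$, $305$, $505$.
\end{theorem}

\begin{remark}{\rm The diagonal subgroup of $F_{101}$ corresponds to the empty 4-simplex of width 4 found in \cite{HZ}.}
\end{remark}

\section{Wild quotients}

From now on $k$ is an algebraically closed field of characteristic $p>0$, and $V=k^4$. Let $G\subset\GL(V)$ be a finite group without pseudo-reflections, and let $X=V/G$. The Reid--Tai criterion is replaced by a formula of Yasuda, which we first recall.

By a {\it cover} we mean a non-trivial finite Galois extension $L$ of $k((t))$, together with an embedding of its Galois group $H$ in $G$, taken up to conjugacy. Let $\ord$ be the valuation of $L$ with $\ord t=1$, and ${\cal O}_L$ its ring. The invariants $\Xi=(V\otimes_k{\cal O}_L)^H$ of the diagonal action form a free $k[[t]]$-module of rank 4. Let $v(L)$ be the order of the determinant of a basis of $\Xi$. The covers are the points of a countable union of $k$-varieties, on which $v$ is locally constructible.

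By \cite{Y2}, Corollary 1.4, the infimum of the discrepancies of divisors centred in the singular locus of $X$ is
$$3-\max\{\dim\mathrm{Sing}\,X,\ \sup\,(n+4-v)\}.$$
Here the supremum is taken over the constructible families of covers on which $v$ is constant, and $n$ is the dimension of the family. Since $\dim\mathrm{Sing}\,X\leq2$,
\begin{equation}\label{crit}
X\mbox{ is terminal if and only if }v>n+1\mbox{ on every such family.}
\end{equation}

This condition is inherited by subgroups. There are finitely many covers of degree prime to $p$, and the values of $v$ on them are the ages of the non-trivial elements of $G$ of order prime to $p$, computed by lifting the eigenvalues to $\C$. So if $p$ does not divide $|G|$, then $X$ is terminal if and only if the lift of $G$ to $\GL_4(\C)$ appears in Theorem \ref{four}.

If $\sigma$ has order $p$ and Jordan blocks of sizes $d_i$, then $V/\langle\sigma\rangle$ is terminal if and only if $\sum\binom{d_i}2>p$ (\cite{Y1}, Corollary 1.4). As $d_i\leq p$ and $\sum d_i=4$, this happens exactly when $p=5$ and there is a single block.

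In that case we write $\sigma=\exp J$, and choose a basis $e_0,\dots,e_3$ with $Je_0=0$ and $Je_i=e_{i-1}$ for $i>0$. Since $J^4=0$, the exponential is a well-defined isomorphism from the additive group $Jk[J]$ onto $1+Jk[J]$, and likewise over $L$. The centralizer of $\sigma$ is $k^*\times(1+Jk[J])$.

\begin{lemma}\label{sylow}
Suppose that $X$ is terminal and that $\sigma\in G$ has order $p=5$. Then $P=\langle\sigma\rangle$ is a Sylow subgroup of $G$, and its normalizer in $G$ is $P\times\mu_r$, where $\mu_r$ acts by scalars and $r\leq3$.
\end{lemma}
\demo The scalars in $G$ form a group $\mu_r$. It contains an element of age $4/r$ if $r>1$, so $r\leq3$.

There are no elements of order 25 in $\GL(V)$. So if $P$ is not a Sylow subgroup, it lies in a subgroup $H\simeq(\Z/5\Z)^2$ of $G$, generated by elements $\sigma_i=\exp J_i$ with $J_1,J_2\in Jk[J]$. For $a_1,a_2\in k$ linearly independent over $\F_5$, consider the cover
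$$L=k((t))(u_1,u_2),\qquad u_j^5-u_j=a_jt^{-1},\qquad\sigma_iu_j=u_j+\delta_{ij}.$$
Put $W=\exp(-u_1J_1-u_2J_2)$. The vectors $We_i$ are $H$-invariant, and $We_0=e_0$. The entries of $W$ are polynomials of degree at most 3 in $u_1,u_2$, and $\ord u_j=-\frac15$. Hence $\Xi$ contains $e_0$, $tWe_1$, $tWe_2$ and $tWe_3$. Since $\det W=1$, we get $v\leq3$ on a two-dimensional family, contrary to (\ref{crit}).

Thus $P$ is a Sylow subgroup, and $C_G(P)=P\times\mu_r$. If the normalizer is larger, some $c\in G$ inverts $\sigma$. Replacing $c$ by an odd power, we may assume that its order is a power of 2. Then $c^2$ is scalar, so $c^2=\pm1$, and $cJc^{-1}=-J$. Taking for $e_3$ an eigenvector of $c$, we have
$$ce_i=(-1)^i\lambda e_i,\qquad\lambda^2=\pm1.$$
If $\lambda^2=1$, then $c$ has age 1, which is impossible. So $\lambda^2=-1$. For $a\in k^*$, let
$$L=k((\tau))(u),\qquad\tau^4=t,\qquad u^5-u=a\tau^{-2}.$$
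This is a cover with group $\langle\sigma,c\rangle$, where $\sigma$ fixes $\tau$ and sends $u$ to $u+1$, while $c\tau=\lambda^{-1}\tau$ and $cu=-u$. With $W=\exp(-uJ)$, the vectors
$$\tau We_0,\qquad\tau^3We_1,\qquad\tau We_2,\qquad\tau^3We_3$$
are invariant. They are integral, because $We_i$ has degree $i$ in $u$, $\ord\tau=\frac14$ and $\ord u=-\frac1{10}$. Their determinant is $\tau^8=t^2$. So $v\leq2$ on a one-dimensional family, again contrary to (\ref{crit}).
\fin

\begin{theorem}\label{wild}
Let $G\subset\GL_4(k)$ be a finite group without pseudo-reflections whose order is divisible by $p$. Then $k^4/G$ is terminal if and only if $p=5$ and $G=\langle\sigma\rangle\times\mu_r$, where $\sigma$ is unipotent with a single Jordan block, $\mu_r$ acts by scalars, and $r\in\{1,2,3\}$.
\end{theorem}
\demo Let $X$ be terminal. We have seen that $p=5$ and that an element $\sigma\in G$ of order 5 has a single block. By Lemma \ref{sylow} and Burnside's transfer theorem, $G=K\rtimes\langle\sigma\rangle$ with $|K|$ prime to 5. The group $K$ lifts to a terminal subgroup of $\GL_4(\C)$, so its Sylow subgroups are cyclic or generalized quaternion.

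For each prime $q$, the number of Sylow $q$-subgroups of $K$ is prime to 5. Hence $\sigma$ normalizes one of them, say $K_q$. If $K_q$ is generalized quaternion, it has no automorphism of order 5. If it is cyclic, $\sigma$ permutes its eigenspaces, of which there are at most four, and so fixes each of them. In both cases $\sigma$ centralizes $K_q$. Therefore $\sigma$ centralizes $K$, and $G=\langle\sigma\rangle\times\mu_r$ with $r\leq3$, by Lemma \ref{sylow}.

Conversely, let $G$ be one of these three groups. The covers of degree prime to 5 are finite in number and have $v\geq\frac43$. Any other cover has group $\langle\sigma\rangle\times\mu_m$ with $m$ dividing $r$. By Artin--Schreier theory it has the form
$$L=k((t^{1/m}))(u),\qquad u^5-u=f(t^{-1}),\qquad\sigma u=u+1,$$
where $f$ is a non-zero polynomial involving only exponents prime to 5, and $\mu_m$ fixes $u$. The covers with $\deg f=j$ form a family of dimension at most $j$. So it is enough to show that $v>j+1$ on them.

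Put $W=\exp(-uJ)$. The invariant vectors of $V\otimes L$ are the sums $\sum c_iWe_i$ with all $c_i\in t^\alpha k((t))$, where $\alpha\in\frac1m\Z$ is determined by the action of $\mu_m$. The $e_0$-coordinate of such a vector is $\sum c_i(-u)^i/i!$. Since $\ord u=-j/5$, the non-zero terms of this sum have distinct orders. So the vector can be integral only if $\ord c_i\geq ij/5$ for $i=0,1,2,3$.

Let $\beta_i$ be the least element of $\alpha+\Z$ with $\beta_i\geq ij/5$. As $\det W=1$, we have $v\geq\sum\beta_i$. We conclude with an estimate similar to one used in \cite{Y1}. The four numbers $\beta_i-ij/5$ are non-negative, distinct, and congruent modulo $\frac15\Z$. Their sum is therefore at least $(0+1+2+3)/5$, and
$$v\geq\frac{6j}5+\frac65>j+1.$$
By (\ref{crit}), $X$ is terminal.
\fin

\begin{remark}{\rm The case $r=1$ is Yasuda's example \cite{Y1}, which is not Cohen--Macaulay by \cite{ES}. Its non-Cohen--Macaulay locus is stable under translation along the fixed line of $\sigma$, and $V/\langle\sigma\rangle\to V/G$ is \'etale away from the origin. So the quotients with $r=2,3$ are not Cohen--Macaulay either. Quotients by groups of order prime to $p$ always are. Hence, over any algebraically closed field, these three are the only terminal quotients of $k^4$ by linear groups without pseudo-reflections that fail to be Cohen--Macaulay.}
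\end{remark}

\begin{thebibliography}{BBBK}
\bibitem[A]{A} R. E. Anno, Four-dimensional terminal Gorenstein quotient singularities. {\it Math. Notes} {\bf 73} (2003), 769--776.
\bibitem[BBBK]{BBBK} M. Barile, D. Bernardi, A. Borisov, J.-M. Kantor, On empty lattice simplices in dimension 4. {\it Proc. Amer. Math. Soc.} {\bf 139} (2011), 4247--4253.
\bibitem[Bo]{Bo} J. W. Bober, Factorial ratios, hypergeometric series, and a family of step functions. {\it J. London Math. Soc.} {\bf 79} (2009), 422--444.
\bibitem[DKNS]{DKNS} J. Doolittle, L. Katth\"an, B. Nill, F. Santos, Empty simplices of large width. arXiv:2103.14925.
\bibitem[ES]{ES} G. Ellingsrud, T. Skjelbred, Profondeur d'anneaux d'invariants en caract\'eristique $p$. {\it Compositio Math.} {\bf 41} (1980), 233--244.
\bibitem[F]{F} W. Fulton, {\it Introduction to Toric Varieties}. Princeton University Press, 1993.
\bibitem[G]{G} D. Gorenstein, {\it Finite Groups}, 2nd ed. Chelsea, 1980.
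\bibitem[HZ]{HZ} C. Haase, G. M. Ziegler, On the maximal width of empty lattice simplices. {\it European J. Combin.} {\bf 21} (2000), 111--119.
\bibitem[IS]{IS} \'O. Iglesias-Vali\~no, F. Santos, The complete classification of empty lattice 4-simplices. {\it Rev. Mat. Iberoam.} {\bf 37} (2021), 2399--2432.
\bibitem[LS]{LS} F. Ladisch, A. Sch\"urmann, Equivalence of lattice orbit polytopes. {\it SIAM J. Appl. Algebra Geom.} {\bf 2} (2018), 259--280.
\bibitem[MMM]{MMM} S. Mori, D. R. Morrison, I. Morrison, On four-dimensional terminal quotient singularities. {\it Math. Comp.} {\bf 51} (1988), 769--786.
\bibitem[MS]{MS} D. R. Morrison, G. Stevens, Terminal quotient singularities in dimensions three and four. {\it Proc. Amer. Math. Soc.} {\bf 90} (1984), 15--20.
\bibitem[P]{P} D. Prill, Local classification of quotients of complex manifolds by discontinuous groups. {\it Duke Math. J.} {\bf 34} (1967), 375--386.
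\bibitem[R]{R} M. Reid, Young person's guide to canonical singularities. {\it Proc. Sympos. Pure Math.} {\bf 46}, Part 1 (1987), 345--414.
\bibitem[Sa]{Sa} G. K. Sankaran, Stable quintuples and terminal quotient singularities. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 107} (1990), 91--101.
\bibitem[SS]{SS} G. K. Sankaran, F. Santos, Blowups with log canonical singularities. {\it Geom. Topol.} {\bf 25} (2021), 2145--2166.
\bibitem[Su]{Su} M. Suzuki, On finite groups with cyclic Sylow subgroups for all odd primes. {\it Amer. J. Math.} {\bf 77} (1955), 657--691.
\bibitem[Wh]{Wh} G. K. White, Lattice tetrahedra. {\it Canad. J. Math.} {\bf 16} (1964), 389--396.
\bibitem[Wo]{Wo} J. A. Wolf, {\it Spaces of Constant Curvature}, 6th ed. AMS Chelsea, 2011.
\bibitem[Y1]{Y1} T. Yasuda, Discrepancies of $p$-cyclic quotient varieties. {\it J. Math. Sci. Univ. Tokyo} {\bf 26} (2019), 1--14.
\bibitem[Y2]{Y2} T. Yasuda, Motivic integration over wild Deligne--Mumford stacks. {\it Algebr. Geom.} {\bf 11} (2024), 178--255.
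\end{thebibliography}

\end{document}
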